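\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\renewcommand{\refname}{Bibliography}

\title{Electrons and acoustic phonons in a bounded sample --\\ relaxation far from equilibrium.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
This paper treats the Bloch-Boltzmann-Peierls equations, a non-linear system of two kinetic equations for electrons and for the phonons they emit and absorb. Neither component is held at equilibrium. The setting is a bounded three-dimensional domain with insulating, diffusely reflecting walls, a parabolic band of finite width, and Debye phonons without infrared cut-off. Initial data of any size give a unique global solution. If the band is partly filled and the system is not in its ground state, the solution converges to the Fermi-Dirac and Planck distributions fixed by the conservation laws. The relative entropy is $O(t^{-3})$, and this is its exact order whenever the initial phonon distribution is bounded.

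\medskip
\noindent{\small Key words: electron-phonon kinetics, large data, trend to equilibrium, diffuse reflection.}

\section{Setting and main result.}

\subsection{Physical background.}
In the kinetic theory of metals due to Bloch \cite{B}, a conduction electron changes its state by emitting or absorbing a phonon. Bloch took the phonons to be in thermal equilibrium. Peierls \cite{Pe} gave them a Boltzmann equation of their own, and the resulting system is a standard model of solid state physics (see the monograph \cite{Z}). The second equation is needed whenever the electrons heat or drag the lattice. A typical example is a sample excited by a laser pulse, where hot electrons and a cold lattice are expected to reach a common temperature \cite{Al}.

Let $f(t,x,k)\in[0,1]$ and $n(t,x,q)\geq0$ be the occupation numbers of the electrons and of the phonons. For a collision $k'\leftrightarrow k+q$, with $k'=k+q$, write $f=f(k)$, $f'=f(k')$, $n=n(q)$. The net rate of emission is proportional to
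\begin{equation}\label{J}
J=f'(1-f)(1+n)-f(1-f')n=f(1-f')+(1+n)(f'-f).
\end{equation}
The number of electrons and the total energy are conserved, but the number of phonons is not. Where $f'>f$, the phonons are amplified by stimulated emission.

\subsection{The model.}
The electrons have energy $\ep(k)=|k|^2/2$ and belong to a band of finite width. The phonons have frequency $\om(q)=c_s|q|$ and fill the Debye sphere,
\[
K=\{k\in\R^3;\ \ep_-\leq\ep(k)\leq\ep_+\},\qquad Q=\{q\in\R^3;\ 0<|q|\leq q_D\}.
\]
With $\om_D=c_sq_D$ it is assumed that
\begin{equation}\label{band}
\sqrt{2\ep_-}>\max\{c_s,q_D/2\},\qquad W:=\ep_+-\ep_-\geq2\om_D .
\end{equation}
This describes a shell around the Fermi sphere of a simple metal. The coupling is of deformation potential type, with an arbitrary strength $g>0$. The collisions are thus counted by the measure
\[
d\mu=g|q|\,\delta\big(\ep(k')-\ep(k)-\om(q)\big)\,dk\,dq,\qquad k,k'\in K,\quad q\in Q .
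\]
Let $\Omega\subset\R^3$ be a bounded connected domain of class $C^2$, with outer normal $\nu$. Rescaling $x$ and $t$ only changes $g$, so we take $|\Omega|=1$. The equations are
\begin{equation}\label{eq}
\partial_tf+k\cdot\nabla_xf=C_e,\qquad
\partial_tn+c_s\frac{q}{|q|}\cdot\nabla_xn=C_p,\qquad (f,n)_{t=0}=(f_0,n_0),
\end{equation}
where, for all test functions $\chi$,
\begin{equation}\label{coll}
\int_KC_e\chi\,dk=\int J\,(\chi(k)-\chi(k'))\,d\mu,\qquad
\int_QC_p\chi\,dq=\int J\,\chi(q)\,d\mu .
\end{equation}
The walls are rough and insulating, as in \cite{Cas}. They re-emit a particle with its energy unchanged and with a direction given by the cosine law. For $u=f$ or $u=n$, and $x\in\partial\Omega$,
\begin{equation}\label{bc}
u(t,x,\xi)=\mathcal Pu:=\frac1\pi\int_{e\in S^2,\ e\cdot\nu>0}u(t,x,|\xi|e)\,(e\cdot\nu)\,de
\qquad\text{when }\xi\cdot\nu<0 .
\end{equation}
There is no heat bath and no other scattering mechanism.

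The conserved quantities and the entropy are
\[
\bar\rho=\iint f\,dxdk,\quad E=\iint\ep f\,dxdk+\iint\om n\,dxdq,\quad
S=\iint s_F(f)\,dxdk+\iint s_B(n)\,dxdq,
\]
with $s_F(f)=-f\log f-(1-f)\log(1-f)$ and $s_B(n)=(1+n)\log(1+n)-n\log n$. An \emph{equilibrium} is a pair
\[
F=\frac1{e^{\alpha+\beta\ep}+1},\qquad N=\frac1{e^{\beta\om}-1},\qquad\alpha\in\R,\quad\beta>0 .
\]
The entropy relative to it is
\begin{align*}
&H(f,n|F,N)=\iint\Big(f\log\frac fF+(1-f)\log\frac{1-f}{1-F}\Big)dxdk+\iint h(n|N)\,dxdq,\\
&h(n|N)=n\log\frac nN-(1+n)\log\frac{1+n}{1+N}=\int_N^n\frac{n-y}{y(1+y)}\,dy .
\end{align*}
A \emph{ground state} is a pair $f=1_{\{\ep<\ep_F\}}$, $n=0$.

\subsection{The main theorem.}
A solution is a pair $(f,n)$ with $0\leq f\leq1$, $n\geq0$ and $\om n$ bounded on bounded time intervals, which satisfies (\ref{eq}) along almost every characteristic, together with (\ref{bc}). The weight $\om$ allows for the singularity of the Planck distribution at $q=0$.

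\begin{theorem}\label{main}
Let $0\leq f_0\leq1$, $n_0\geq0$ and $\om n_0\in L^\infty(\Omega\times Q)$.

\noindent{\rm(i)} The problem (\ref{eq})--(\ref{bc}) has a unique solution, and it is global in time.

\noindent{\rm(ii)} Assume that $0<\bar\rho<|K|$ and that $(f_0,n_0)$ is not a ground state. Exactly one equilibrium $(F,N)$ has the same $\bar\rho$ and $E$ as the initial datum. With $H(t)=H(f(t),n(t)|F,N)$, there is a constant $C$ such that for all $t\geq0$,
\[
\|\om n(t)\|_{L^\infty}\leq C,\qquad
H(t)+\|f(t)-F\|_{L^2}^2+\|\om(n(t)-N)\|_{L^2}^2\leq\frac C{(1+t)^3}.
\]
For each $L\geq1$, the same $C$ can be used for all data such that
\begin{equation}\label{class}
\om n_0\leq L,\qquad S(f_0,n_0)\geq L^{-1},\qquad L^{-1}\leq\bar\rho\leq|K|-L^{-1}.
\end{equation}
{\rm(iii)} If in addition $n_0$ is bounded, then $H(t)\geq c(1+t)^{-3}$ for some $c>0$ and all $t\geq0$.
\end{theorem}

The exceptions in (ii) are necessary. Ground states are stationary, and $J=0$ when the band is empty or full. Part (iii) applies for instance to an initially cold lattice, $n_0=0$.

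The mathematical work on electron-phonon collisions has mostly concerned the single equation obtained by freezing the phonons. Existence was proved in \cite{Po} for smooth transition rates, and in \cite{MM} for singular rates in the space homogeneous case. Algebraic convergence was obtained in \cite{NS} under uniform regularity bounds. The closest results to ours are \cite{PT} and \cite{T}. They give exponential convergence on the torus for data lying between two Fermi-Dirac distributions, when the cross-section is bounded from above and below. The proofs use the prescribed lattice temperature and a maximum principle, and singular rates such as $\mu$ are left open in \cite{T}. For the coupled system, equilibria and their stability are discussed on a formal level in \cite{R} and \cite{RS}. We know of no earlier proof of convergence for it, even near equilibrium. A related model, where a classical gas exchanges energy with a background governed by the heat equation, is studied in \cite{FPS}, with existence in one dimension and linearized stability. Algebraic decay caused by long waves is proved in \cite{ET} for a linearized, space homogeneous phonon equation.

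The present system has no known maximum principle for $n$, and its temperature is part of the unknown. Since $s_B$ is sublinear, the entropy does not keep the phonons from concentrating. Moreover, a phonon of frequency $\om$ is damped only at a rate of order $\om$, whereas the available bound on its amplification rate is of order one.

The proof first shows that the distance from $f$ to a compact family of Fermi-Dirac distributions is square integrable in time. This step uses no pointwise bound on $n$. It rests on a non-linear substitute for the spectral gap, derived from a Harnack inequality in the energy variable by Moser's logarithmic device \cite{Mo}. The electron density is then handled with the auxiliary functional of $L^2$ hypocoercivity \cite{DMS}, in its form for bounded domains \cite{BCMT}; see \cite{PT} for its use with Pauli blocking. Next, the time integrable decay of one component is used to bound the other, as is done in \cite{AN} for a Bose gas coupled to a condensate. Here this is possible because the walls average out the fluctuations of the amplification rate, which therefore act only at second order. The rate $t^{-3}$ comes from splitting off the slowly damped modes, as for soft potentials \cite{Caf}.

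The argument uses the rough walls and the isotropy of the band. Periodic or specular boundary conditions, and the inclusion of phonon-phonon collisions, are not treated. Section 2 contains the properties of $\mu$ and of the free flow, the existence proof and the H-theorem. The a priori estimates are in Section 3, and Section 4 completes the proof of Theorem \ref{main}.

\section{The collisions, the walls and the entropy.}
A \emph{shell} is a set on which $\ep$, or $\om$, is constant. A bar denotes the mean over $x\in\Omega$ and over the directions of $k$ or $q$, so that $\bar f=\bar f(t,\ep)$ and $\bar n=\bar n(t,\om)$. The mean over the directions alone is $\Pi$. A norm without subscript is an $L^2$ norm. Set
\[
m=1+n,\qquad I=[\ep_-,\ep_+],\qquad I_\om=[\ep_-,\ep_+-\om],\qquad\gamma=2\pi g .
\]
By (\ref{band}), $|I_\om|\geq W/2$ and $I_\om\cup(I_\om+\om)=I$.

\begin{lemma}\label{mu}
For $q\in Q$ and $\ep\in I_\om$, the vectors $k$ with $\ep(k)=\ep$ and $\ep(k+q)=\ep+\om$ form a circle. Let $[\Psi](\ep,q)$ be the mean of a function $\Psi(k,q)$ over this circle, and $\langle\Psi\rangle(\ep,\om)$ the mean of $[\Psi]$ over the directions of $q$. Then
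\begin{equation}\label{mu1}
\int\Psi\,d\mu=\gamma\int_Q\int_{I_\om}[\Psi]\,d\ep\,dq=\gamma\int_Q\int_{I_\om}\langle\Psi\rangle\,d\ep\,dq .
\end{equation}
Under $\langle\cdot\rangle$, the directions of $k$ and $k'$ are uniformly distributed among the pairs of unit vectors with a fixed angle $\vartheta(\ep,\om)$, and $\sin\vartheta\geq c\,\om$. For $a=a(\om)\geq0$ and $\chi\geq0$,
\begin{equation}\label{mu2}
\int a(\om)\big(\chi(k)+\chi(k')\big)d\mu\leq C\|a\|_{L^1(Q)}\|\chi\|_{L^1(K)} .
\end{equation}
\end{lemma}

\begin{proof}
With $e=q/|q|$, the argument of the Dirac measure is $|q|(k\cdot e+|q|/2-c_s)$. For fixed $q$, the measure is therefore $g$ times the area on the plane $k\cdot e=c_s-|q|/2$. On this plane the component $k_\perp$ orthogonal to $e$ satisfies $|k_\perp|^2=2\ep-(c_s-|q|/2)^2$, which is bounded from below by (\ref{band}). The area element is $d\ep$ times the element of polar angle. This gives (\ref{mu1}). The mean $\langle\cdot\rangle$ is the invariant mean on one orbit of the rotation group, and $\sin\vartheta=|q||k_\perp|/(|k||k'|)$. Finally, (\ref{mu2}) follows from (\ref{mu1}) and $\int_K\chi\,dk=4\pi\int_I\sqrt{2\ep}\,\Pi\chi\,d\ep$.
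\end{proof}

Since $|J|\leq m$ and $\om^{-1}\in L^1(Q)$, it follows that
\begin{equation}\label{Cp}
C_p=\gamma\int_{I_\om}[J]\,d\ep,\qquad|C_p|\leq\gamma Wm,\qquad|C_e|\leq C\|\om J\|_{L^\infty}.
\end{equation}

Consider next the equation $\partial_tu+e\cdot\nabla_xu=0$ with (\ref{bc}) on $\Omega\times S^2$, equipped with the uniform probability measure. Bounded solutions of transport equations with bounded sources have bounded traces, and obey the chain rule and Green's formula \cite{Mi}. By Jensen's inequality, the wall does not increase the integral of a convex function of one or several solutions. In particular the solution $U(t)u$ with a bounded initial value $u$ is unique. It is the expectation of $u(x_t,-e_t)$, where $(x_t,e_t)$ is the unit speed billiard with cosine reflection started from $(x,-e)$. The operators $U(t)$ are positive, preserve constants and means, and contract every $L^p$ norm.

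We use the following result of Comets, Popov, Sch\"utz and Vachkovskaia (\cite{CPSV}, Theorems 2.2 and 2.4), which holds in particular in bounded connected $C^2$ domains. \emph{The total variation distance between the law of $(x_t,e_t)$ and the uniform law is at most $Ce^{-\kappa t}$, with $C,\kappa>0$ independent of the starting point.}

\begin{lemma}\label{wall}
Let $d$ be the diameter of $\Omega$. Then
\begin{align}
&\|U(t)u-\bar u\|_{L^\infty}\leq Ce^{-\kappa t}\|u\|_{L^1},&&t\geq8d,\label{U1}\\
&\|U(t)u-\bar u\|\leq Ce^{-\kappa t}\|u\|,&&t\geq0,\label{U2}\\
&\|\sqrt{U(t)u}-\sqrt{\bar u}\|\leq Ce^{-\kappa t}\|\sqrt u-\sqrt{\bar u}\|,&&t\geq0,\quad u\geq0.\label{U3}
\end{align}
\end{lemma}

\begin{proof}
The quoted result gives (\ref{U1}) with $\|u\|_{L^\infty}$ on the right. So (\ref{U1}) will follow from $\|U(8d)u\|_{L^\infty}\leq C\|u\|_{L^1}$ for $u\geq0$. Set $\ell(t,x)=\mathcal PU(t)u$. Green's formula, with the test function $e\cdot\nu(x)$ for a $C^1$ extension of $\nu$, gives
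\[
\|\ell\|_{L^1([0,8d]\times\partial\Omega)}\leq C\|u\|_{L^1}.
\]
For $t>d$, following the characteristics back to the wall,
\[
\ell(t,x)=\mathcal M\ell(t,x):=\int_{\partial\Omega}M(x,y)\,\ell(t-|x-y|,y)\,dy .
\]
Here $M(x,y)=|(x-y)\cdot\nu(x)|\,|(x-y)\cdot\nu(y)|/(\pi|x-y|^4)$ if the open segment between $x$ and $y$ lies in $\Omega$, and $M=0$ otherwise. This kernel is symmetric and has integral one. It is bounded because $\partial\Omega$ is $C^2$. Regard $\mathcal M$ as an operator on $\R\times\partial\Omega$. Then
\[
\mathcal M^2\ell(t,x)=\iint M(x,y)M(y,x')\,\ell(t-\tau,x')\,dy\,dx',\qquad\tau=|x-y|+|y-x'| .
\]
The surface gradient $\nabla_y\tau$ is the tangential part of $\frac{y-x}{|y-x|}+\frac{y-x'}{|y-x'|}$. Under $M(y,x')dx'$, the tangential part of the second vector is uniformly distributed in the unit disc. Hence, for given $x$ and $0<\delta\leq1$, the pairs $(y,x')$ with
\[
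\min\{|x-y|,\ |y-x'|,\ |\nabla_y\tau|\}<\delta
\]
have total weight at most $C\delta^2$.

For fixed $x$ and $x'$, cover the remaining points $y$ by $C\delta^{-4}$ coordinate discs of radius $c\delta^2$ centred at such points. On each disc the second derivatives of $\tau$ are at most $C/\delta$, so its derivative in some fixed direction is at least $\delta/2$. The image under $\tau$ of the area on the disc then has density at most $C\delta$. Consequently, for $\mathcal E\subset\R\times\partial\Omega$,
\[
\mathcal M^21_{\mathcal E}\leq C\inf_{0<\delta\leq1}\big(\delta^2+\delta^{-3}|\mathcal E|\big).
\]
Together with $\mathcal M^21_{\mathcal E}\leq1$, this gives $\mathcal M^21_{\mathcal E}\leq C|\mathcal E|^{2/5}$. If $\|\ell\|_{L^3}=1$, integration over the level sets yields $\mathcal M^2|\ell|\leq1+C\int_1^\infty\lambda^{-6/5}d\lambda$. Thus $\mathcal M^2$ maps $L^3$ into $L^\infty$. Up to time reversal $\mathcal M$ is its own adjoint, so $\mathcal M^2$ maps $L^1$ into $L^{3/2}$, and by interpolation $L^{3/2}$ into $L^3$. Therefore $\mathcal M^6$ maps $L^1$ into $L^\infty$. The values of $U(8d)u$ are values of $\ell$ at times in $[7d,8d]$, where $\ell=\mathcal M^6(\ell1_{[0,8d]})$. This proves (\ref{U1}).

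For $t\leq8d$, (\ref{U2}) and (\ref{U3}) follow from Jensen's inequality. For $t\geq8d$ they follow from (\ref{U1}) applied to $u-\bar u$, since
\[
|\sqrt{U(t)u}-\sqrt{\bar u}|\leq\frac{|U(t)u-\bar u|}{\sqrt{\bar u}},\qquad
\|u-\bar u\|_{L^1}\leq2\sqrt{\bar u}\,\|\sqrt u-\sqrt{\bar u}\| .
\]
\end{proof}

The entropy production will be measured by
\[
D(t)=\int_\Omega\int\frac{J^2}m\,d\mu\,dx+\int_{\partial\Omega}\int_{k\cdot\nu>0}(f-\mathcal Pf)^2(k\cdot\nu)\,dk\,dx .
\]

\begin{lemma}\label{exist}
Part {\rm(i)} of Theorem \ref{main} holds. The supremum of $m$ over $\Omega$ and any given shell grows at most by the factor $e^{\gamma Wt}$. The quantities $\bar\rho$ and $E$ are conserved, and
\begin{equation}\label{Hth}
S(t)-S(s)\geq\int_s^tD(r)\,dr,\qquad0\leq s\leq t .
\end{equation}
\end{lemma}

\begin{proof}
Use the norm $\|f\|_{L^\infty}+\|\om n\|_{L^\infty}$. The free flow acts shell by shell and contracts this norm. By (\ref{J}) and (\ref{Cp}), the collision terms are Lipschitz on bounded sets. Duhamel's formula then gives local existence, uniqueness and continuous dependence on the data.

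When $0\leq f\leq1$ and $n\geq0$, one has $C_e=\sigma_+(1-f)-\sigma_-f$ with $0\leq\sigma_\pm\leq C\|\om m\|_{L^\infty}$, and $C_p\geq-\gamma Wn$. So for large $\lambda$,
\[
0\leq C_e+\lambda f\leq\lambda,\qquad C_p+\lambda n\geq0 .
\]
After adding $\lambda f$ and $\lambda n$ to both sides of (\ref{eq}), the Picard iteration therefore preserves $0\leq f\leq1$ and $n\geq0$. The growth bound follows from $|C_p|\leq\gamma Wm$, and it makes the solution global. The conservation laws follow from (\ref{coll}) and (\ref{bc}).

By continuous dependence, it is enough to prove (\ref{Hth}) when $f_0$, $1-f_0$ and $n_0$ have a positive lower bound. Such a bound persists on bounded time intervals, so the chain rule applies. The collisions contribute the integral of
\[
J\log\frac{f'(1-f)(1+n)}{f(1-f')n}\geq\frac{J^2}m
\]
to $dS/dt$, where $(a-b)\log(a/b)\geq(a-b)^2/\max\{a,b\}$ was used. The wall term of the phonons is non-negative by concavity. Since $s_F''\leq-4$, the wall term of the electrons is at least twice the second term of $D$.
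\end{proof}

\begin{lemma}\label{equil}
Under the assumptions of Theorem \ref{main}{\rm(ii)}, $S(t)>0$ for some $t\geq0$. There is a unique equilibrium $(F,N)$ with the given $\bar\rho$ and $E$. Moreover $H(t)=S(F,N)-S(t)$, and
\begin{equation}\label{min}
H(t)\leq H(f(t),n(t)|\tilde F,\tilde N)\quad\text{for every equilibrium }(\tilde F,\tilde N).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $S(t)=0$ for all $t$. Then $n=0$, $f$ takes only the values $0$ and $1$, and $J=0$ by (\ref{Hth}). So $f$ follows the free flow, and by (\ref{U1}) it converges uniformly to $\bar f_0$. Hence $\bar f_0$ also takes only the values $0$ and $1$, which forces $f_0=\bar f_0$. Now $J=0$ gives $\bar f_0(\ep+\om)\leq\bar f_0(\ep)$ for almost all $(\ep,\om)$. So $\bar f_0$ is non-increasing and the datum is a ground state, contrary to the assumption.

The entropy relative to the equilibrium with parameters $(\alpha,\beta)$ equals $\Phi(\alpha,\beta)-S(t)$, where
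\[
\Phi(\alpha,\beta)=\alpha\bar\rho+\beta E+\int_K\log(1+e^{-\alpha-\beta\ep})\,dk-\int_Q\log(1-e^{-\beta\om})\,dq .
\]
This function is strictly convex and independent of $t$. Its critical points are the equilibria with the given $\bar\rho$ and $E$, and at such a point $\Phi=S(F,N)$. It remains to show that $\Phi$ attains its minimum.

Take a time with $S>0$, and recall that both parts of the relative entropy are non-negative. The phonon part tends to infinity as $\beta\to0$. For bounded $\beta$, the electron part tends to infinity with $|\alpha|$, because $0<\bar\rho<|K|$. If $n\neq0$, the phonon part tends to infinity with $\beta$. If $n=0$, then $f(1-f)\neq0$, and the electron part is at least $\iint\min\{f,1-f\}|\alpha+\beta\ep|-C\geq c(|\alpha|+\beta)-C$. So the minimum is attained.
\end{proof}

\section{A priori estimates.}
With $z=n/(1+n)$ one has $J=m\,G(f,f',z)$, where
\[
G(u,u',z)=u'(1-u)-zu(1-u').
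\]
On $[0,1]^3$ this function satisfies
\begin{equation}\label{G}
z\leq\partial_{u'}G\leq1,\qquad z\leq-\partial_uG\leq1,\qquad|\partial_zG|\leq1 .
\end{equation}
The first three lemmas describe the electron distributions for which $G$ is small. They involve neither $t$ nor $x$. Fix $\eta\in(0,\frac12)$ and a measurable set $B\subset[\eta,\om_D]$ with $|B|\geq\eta$, and write
\[
\|R\|_B^2=\int_B\int_{I_\om}R(\ep,\om)^2\,d\ep\,d\om .
\]
The constants may depend on $\eta$, but not on $B$. We begin with a stability property of Cauchy's functional equation.

\begin{lemma}\label{cauchy}
Let $\varphi\in L^2(I)$, $\psi\in L^2(B)$ and $R=\varphi(\ep+\om)-\varphi(\ep)-\psi(\om)$. There are $\om_0\in B$ and $\alpha\in\R$ such that, with $\beta=\psi(\om_0)/\om_0$,
\[
\|\varphi-\alpha-\beta\ep\|\leq C\|R\|_B .
\]
\end{lemma}

\begin{proof}
Choose $\om_0\in B$ with $\|R(\cdot,\om_0)\|^2\leq\|R\|_B^2/\eta$. Subtracting $\beta\ep$ from $\varphi$ and $\beta\om$ from $\psi$ leaves $R$ unchanged, so assume that $\psi(\om_0)=0$. Let $\tilde\varphi$ be the $\om_0$-periodic function equal to $\varphi$ on $I^0=[\ep_-,\ep_-+\om_0)$. Since $I$ meets at most $1+W/\eta$ periods, $\|\varphi-\tilde\varphi\|_{L^2(I)}\leq C\|R\|_B$. By (\ref{band}), $I^0\subset I_\om$ for every $\om$. Hence
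\[
\int_B\int_{I^0}\big(\tilde\varphi(\ep+\om)-\tilde\varphi(\ep)-\psi(\om)\big)^2d\ep\,d\om\leq C\|R\|_B^2 .
\]
In terms of the Fourier coefficients $\varphi_l$ of $\tilde\varphi$, the left side is at least
\[
4\om_0\sum_{l\neq0}|\varphi_l|^2\int_B\sin^2(\pi l\om/\om_0)\,d\om .
\]
The $\om\in[0,\om_D]$ for which $l\om/\om_0$ is within $\theta$ of an integer form a set of measure at most $4\theta\om_D$. Taking $\theta=\eta/(8\om_D)$ shows that the last integrals are bounded from below, uniformly in $l\neq0$. The lemma follows with $\alpha=\varphi_0$.
\end{proof}

The next lemma is the Harnack inequality.

\begin{lemma}\label{harnack}
Let $w\geq0$ be bounded on $I$, with a median $w_*$. Assume that $R\geq0$ and
\begin{equation}\label{har}
\eta\,w(\ep)\leq w(\ep+\om)+R(\ep,\om),\qquad\eta\,w(\ep+\om)\leq w(\ep)+R(\ep,\om)
\end{equation}
for $\om\in B$, $\ep\in I_\om$. Then
\[
\|(w-Cw_*)_+\|+\|(C^{-1}w_*-w)_+\|\leq C\|R\|_B .
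\]
\end{lemma}

\begin{proof}
Let $\lambda>\|R\|_B$ and $\varphi=\log(\lambda+w)$. By (\ref{har}), $|\varphi(\ep+\om)-\varphi(\ep)|\leq\log(1/\eta)+R/\lambda$. Lemma \ref{cauchy} with $\psi=0$ gives $\|\varphi-\alpha\|\leq C$ for some $\alpha$, hence also with $\alpha$ replaced by the median $\log(\lambda+w_*)$. So for a large constant $C_1$,
\begin{equation}\label{good}
C_1^{-1}(\lambda+w_*)\leq\lambda+w\leq C_1(\lambda+w_*)
\end{equation}
outside a set of measure at most $\eta/2$.

If $\ep$ lies in the lower half of $I$, then $\ep+B\subset I$. So (\ref{good}) holds at $\ep+\om$ for a set of $\om\in B$ of measure at least $\eta/2$. Averaging (\ref{har}) over this set gives
\[
\eta\big(C_1^{-1}w_*-\lambda\big)-\tilde R(\ep)\leq w(\ep)\leq\eta^{-1}\big(C_1(\lambda+w_*)+\tilde R(\ep)\big),\qquad
\tilde R(\ep)=\frac2\eta\int_BR(\ep,\om)\,d\om .
\]
In the upper half of $I$ the same holds, using $\ep-\om$ and $R(\ep-\om,\om)$. Since $\|\tilde R\|\leq C\|R\|_B$, it remains to let $\lambda$ decrease to $\|R\|_B$.
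\end{proof}

Call a function $z=z(\om)\in[0,1]$ \emph{$\eta$-regular} if $\eta\leq z\leq1-\eta$ on some set $B$ as above. For functions $f$ on $K$, set
\[
\Gamma(f,z)=\int G(f,f',z)^2d\mu,\qquad\rho[f]=\int_Kf\,dk,\qquad p[f]=\frac13\int_K|k|^2f\,dk .
\]
The following lemma takes the place of a spectral inequality. It does not require $f$ to be close to an equilibrium, nor to stay away from $0$ and $1$.

\begin{lemma}\label{gap}
Let $z$ be $\eta$-regular. Let $f,u,u_1,u_2$ map $K$ into $[0,1]$, and let the last three depend only on $\ep$.

\noindent{\rm(i)} $\|f-\Pi f\|^2+\Gamma(\Pi f,z)\leq C\,\Gamma(f,z)$.

\noindent{\rm(ii)} $c\|u_1-u_2\|^2\leq\rho[u_1-u_2]\,p[u_1-u_2]+C\big(\Gamma(u_1,z)+\Gamma(u_2,z)\big)$.

\noindent{\rm(iii)} If $\eta\leq\rho[u]\leq|K|-\eta$, there is a Fermi-Dirac distribution $\tilde F$ with $|\alpha|\leq C$ and $C^{-1}\leq\beta\leq C$, such that $\|u-\tilde F\|^2\leq C\,\Gamma(u,z)$.
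\end{lemma}

\begin{proof}
(i) Fix $\om\in B$ and $\ep\in I_\om$. Averaging over circles of angular radius $\vartheta$ multiplies the spherical harmonics of degree $l$ by $P_l(\cos\vartheta)$. For $l\geq1$, Laplace's integral for the Legendre polynomials gives
\[
|P_l(\cos\vartheta)|\leq\frac1\pi\int_0^\pi(1-\sin^2\vartheta\,\sin^2y)^{1/2}dy\leq1-\tfrac14\sin^2\vartheta .
\]
So by Lemma \ref{mu}, any two functions $a$ and $a'$ on the shells $\ep$ and $\ep+\om$ satisfy
\[
\big\langle(a(k)-a'(k'))^2\big\rangle\geq c\,({\rm Var}\,a+{\rm Var}\,a').
\]
The equation $G(f,f',z)=0$ defines a bijection $f'=\Theta(f)$ of $[0,1]$. By (\ref{G}), $|G|$ is at least $\eta|f'-\Theta(f)|$, and at least $\eta|f-\Theta^{-1}(f')|$. Hence the variances of $f$ on both shells are at most $C\langle G^2\rangle$. Integration over $\ep\in I_\om$ and $\om\in B$ bounds $\|f-\Pi f\|^2$. The bound on $\Gamma(\Pi f,z)$ then follows from (\ref{G}) and (\ref{mu2}).

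(ii) For functions of $\ep$, the $L^p$ norms on $I$ and on $K$ are equivalent, and $\|G(u,u',z)\|_B^2\leq C\,\Gamma(u,z)$. Let $v=u_1-u_2$, $G_i=G(u_i,u_i',z)$ and $R=|G_1|+|G_2|$. By (\ref{G}), for $\om\in B$,
\[
G_1-G_2=a_1\,v(\ep+\om)-a_2\,v(\ep),\qquad a_1,a_2\in[\eta,1].
\]
So both $v_+$ and $v_-$ satisfy (\ref{har}). One of them has median zero, and by symmetry we take it to be $v_-$. A median of $v_+$ is at most $C\|v_+\|_{L^1}$. Lemma \ref{harnack} gives
\[
\|v_-\|\leq C\|R\|_B,\qquad\|v_+\|\leq C\|v_+\|_{L^1}+C\|R\|_B .
\]
The weights defining $\rho$ and $p$ are bounded from above and below. Therefore
\[
\rho[v]\,p[v]\geq c\|v_+\|_{L^1}^2-C\|v_+\|_{L^1}\|v_-\|\geq c'\|v\|^2-C'\|R\|_B^2 .
\]

(iii) Let $R=|G(u,u',z)|$. We may assume that $\|R\|_B$ is small, since otherwise $(\alpha,\beta)=(0,1)$ will do. The constants $0$ and $1$ make $G$ vanish. So, as in (ii), both $u$ and $1-u$ satisfy (\ref{har}). Their $L^2$ norms are bounded from below. By the first term in Lemma \ref{harnack}, so are their medians. By the second term, there is a fixed $\theta\in(0,\frac12)$ such that the truncation $\tilde u$ of $u$ to $[\theta,1-\theta]$ satisfies $\|u-\tilde u\|\leq C\|R\|_B$. Then also $\|G(\tilde u,\tilde u',z)\|_B\leq C\|R\|_B$.

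Set $\varphi=\log((1-\tilde u)/\tilde u)$, and $\psi=-\log z$ on $B$. Both are bounded, and
\[
G(\tilde u,\tilde u',z)=\tilde u(1-\tilde u')\big(e^{\varphi(\ep)-\varphi(\ep+\om)}-e^{-\psi(\om)}\big).
\]
Hence $|\varphi(\ep+\om)-\varphi(\ep)-\psi(\om)|\leq C|G(\tilde u,\tilde u',z)|$, and Lemma \ref{cauchy} gives $\|\varphi-\alpha-\beta\ep\|\leq C\|R\|_B$. Since $\eta\leq z(\om_0)\leq1-\eta$, the number $\beta=\psi(\om_0)/\om_0$ lies in $[C^{-1},C]$, and then $|\alpha|\leq C$. Finally, $\tilde u=(1+e^\varphi)^{-1}$ is a Lipschitz function of $\varphi$.
\end{proof}

The last estimate concerns the phonons of a single shell. It shows that only the mean of the amplification rate acts at first order.

\begin{lemma}\label{ampl}
Let $|b(t,x,e)|\leq\gamma W$. Let $u$ be a bounded solution of $\partial_tu+c_se\cdot\nabla_xu=bu$ and (\ref{bc}) on $[s,t]\times\Omega\times S^2$. Then, with $C$ independent of $s$ and $t$,
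\[
\|u(t)\|_{L^\infty}\leq C\|u(s)\|_{L^\infty}\exp\int_s^t\big(\bar b(r)+C\|b(r)-\bar b(r)\|^2\big)dr .
\]
\end{lemma}

\begin{proof}
After dividing $u$ by $\exp\int\bar b$, we may assume that $\bar b=0$ and $|b|\leq2\gamma W$. By positivity it is enough to treat $u(s)=1$. Let $T=8d/c_s$. For $t\geq s+T$, comparison with the free flow and (\ref{U1}) give
\[
u(t)\leq CU(8d)u(t-T)\leq C\bar u(t-T)\leq C\bar u(t).
\]
The bound $u(t)\leq C\bar u(t)$ is obvious for $t\leq s+T$. By Duhamel's formula and (\ref{U2}),
\[
\|u(t)-\bar u(t)\|\leq C\int_s^te^{-\kappa c_s(t-r)}\|b(r)\|\,\bar u(r)\,dr .
\]
Since $\bar b=0$, the derivative of $\bar u$ is the mean of $b(u-\bar u)$. Thus
\[
\frac{d\bar u}{dt}\leq\lambda(t)\max_{[s,t]}\bar u,\qquad
\lambda(t)=C\|b(t)\|\int_s^te^{-\kappa c_s(t-r)}\|b(r)\|\,dr .
\]
Young's convolution inequality gives $\int_s^t\lambda\leq C\int_s^t\|b\|^2$, and Gronwall's lemma concludes.
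\end{proof}

\section{Proof of the convergence to equilibrium.}
By Lemmas \ref{exist} and \ref{equil}, any solution as in Theorem \ref{main}(ii) satisfies (\ref{class}) for some $L$ after a finite shift of time. The shift preserves the boundedness of $n_0$ assumed in (iii), and only affects the constants in the conclusions. So (\ref{class}) is assumed from now on, and the constants depend only on $L$ and on the model.

In particular $E\leq C$ and $H(0)\leq\Phi(0,1)\leq C$. By (\ref{Hth}), $H$ is non-increasing, and
\begin{equation}\label{DH}
S(t)\geq L^{-1},\qquad\int_s^\infty D(t)\,dt\leq H(s).
\end{equation}
The deviation of the phonons from their shell means is measured by
\[
A(t)=\iint(\sqrt m-\sqrt{\bar m})^2\,dx\,dq,\qquad A(0)\leq C .
\]

\begin{lemma}\label{A}
For every $s\geq0$,
\[
\sup_{t\geq s}A(t)+\int_s^\infty A(t)\,dt\leq C\big(A(s)+H(s)\big).
\]
\end{lemma}

\begin{proof}
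Let $m^0$ follow the free flow, with $m^0(s)=m(s)$. The function $(\sqrt m-\sqrt{m^0})^2$ is convex in the pair $(m,m^0)$, so its wall term is non-positive. By (\ref{Cp}) and (\ref{mu1}), $\|C_p/\sqrt m\|^2\leq\gamma WD$. Hence
\[
\frac d{dt}\|\sqrt m-\sqrt{m^0}\|^2\leq\iint(\sqrt m-\sqrt{m^0})\frac{C_p}{\sqrt m}\leq C\sqrt D\,\|\sqrt m-\sqrt{m^0}\| .
\]
On each shell $\sqrt{\bar m}$ is the $L^2$ norm of $\sqrt m$, so $\|\sqrt{\bar m}-\sqrt{\bar m^0}\|\leq\|\sqrt m-\sqrt{m^0}\|$. Applying (\ref{U3}) to $m^0$ then gives
\[
\sqrt{A(t)}\leq Ce^{-\kappa c_s(t-s)}\sqrt{A(s)}+C\int_s^t\sqrt D .
\]
For a fixed large $T$, it follows that $A(s+T)\leq\frac12A(s)+C\int_s^{s+T}D$, and that $A\leq C(A(s)+\int_s^{s+T}D)$ on $[s,s+T]$. Sum over successive intervals and use (\ref{DH}).
\end{proof}

Set
\[
\zeta(t,\om)=\frac{\bar n}{1+\bar n},\qquad\Gamma(t)=\int_\Omega\Gamma\big(f(t,x,\cdot),\zeta(t,\cdot)\big)\,dx .
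\]
Since $G(f,f',z)^2\leq J^2/m$ and $|z-\zeta|=|m^{-1}-\bar m^{-1}|\leq2|\sqrt m-\sqrt{\bar m}|$,
\begin{equation}\label{GD}
\Gamma\leq C(D+A).
\end{equation}
The lower bound on the entropy makes Lemma \ref{gap} applicable to $\zeta$.

\begin{lemma}\label{reg}
There is $\eta\in(0,L^{-1}]$ such that at each time either $\Gamma(t)\geq\eta$, or $\zeta(t,\cdot)$ is $\eta$-regular.
\end{lemma}

\begin{proof}
Let $V_e=\iint f(1-f)\,dxdk$ and $V_p=\int_Q\zeta\,dq$. The elementary bounds $s_F(f)\leq C\sqrt{f(1-f)}$ and $s_B(\bar n)\leq C\zeta^{1/2}\bar m^{1/4}$ hold. Also $\int\sqrt{\bar m}\leq(\int\om\bar m)^{1/2}(\int\om^{-1})^{1/2}\leq C$. By the concavity of $s_B$ and the Cauchy-Schwarz inequality,
\begin{equation}\label{SV}
L^{-1}\leq S\leq C\big(\sqrt{V_e}+\sqrt{V_p}\big).
\end{equation}
Next,
\[
f(1-f)+f'(1-f')\leq f-f'+2f'(1-f)\leq f-f'+2\zeta+2|G(f,f',\zeta)| .
\]
Take the mean $\langle\cdot\rangle$ and integrate over $\Omega\times I_\om$. The left side gives at least $cV_e$, and the term $f-f'$ gives at most $\om$. Averaging over the $q$ with $\om\leq\theta$ leads to
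\[
V_e\leq C\theta+C\theta^{-3}\big(V_p+\sqrt\Gamma\big),\qquad0<\theta\leq\om_D .
\]
For a fixed small $\theta$, this and (\ref{SV}) imply $V_p+\sqrt\Gamma\geq c_1>0$.

If $\Gamma<c_1^2/4$, then $V_p\geq c_1/2$. Since $\zeta\leq1$, the set $\{\om\geq c_2;\ \zeta\geq c_2\}$ has measure at least $c_2$, for some constant $c_2>0$. The energy bounds $\int\bar n\,d\om$ on this set. So $\zeta\leq1-\eta$ on at least half of it, if $\eta$ is small enough.
\end{proof}

The electrons can now be controlled by the function
\[
X(t)=D(t)+A(t)+\|f(t)-\bar f(t)\|^2 .
\]

\begin{proposition}\label{el}
For every $s\geq0$,
\begin{equation}\label{X}
\int_s^\infty X(t)\,dt\leq C\big(H(s)+A(s)\big).
\end{equation}
For almost every $t$, there is an equilibrium $(F_t,N_t)$ with $|\alpha_t|\leq C$ and $C^{-1}\leq\beta_t\leq C$, such that
\begin{equation}\label{Ft}
\|f(t)-F_t\|^2\leq CX(t).
\end{equation}
\end{proposition}

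\begin{proof}
Write $\rho=\rho[f]$ and $p=p[f]$. Apply Lemma \ref{gap}(i) at each $x$. Apply Lemma \ref{gap}(ii) to $\Pi f(x,\cdot)$ and $\Pi f(y,\cdot)$, and integrate over $x$ and $y$. This gives
\begin{equation}\label{micro}
\|f-\Pi f\|^2\leq C\,\Gamma,\qquad c\|f-\bar f\|^2\leq\int_\Omega(\rho-\bar\rho)\,p\,dx+C\,\Gamma .
\end{equation}
Moreover $\Gamma(\bar f,\zeta)\leq C(\Gamma+\|f-\bar f\|^2)\leq CX$, so Lemma \ref{gap}(iii) applied to $\bar f$ gives (\ref{Ft}). This reasoning requires $\zeta$ to be $\eta$-regular. At the other times $\Gamma\geq\eta$ by Lemma \ref{reg}, and then (\ref{Ft}) and (\ref{micro}) hold simply because $0\leq f\leq1$.

It remains to estimate the integral in (\ref{micro}). Set
\[
j=\int kf\,dk,\qquad\Sigma=\int\big(k\otimes k-\tfrac13|k|^2{\rm Id}\big)f\,dk,\qquad
\mathbf r=\int kC_e\,dk=-\int qJ\,d\mu .
\]
The moments $j$ and $\Sigma$ vanish for $\Pi f$, so $\|j\|+\|\Sigma\|\leq C\sqrt\Gamma$. Let $A_x$ and $D_x$ be the densities with respect to $x$ of $A$ and of the first term of $D$. From $m\leq2\bar m+2(\sqrt m-\sqrt{\bar m})^2$ and the energy bound,
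\begin{equation}\label{r}
|\mathbf r|^2\leq D_x\int|q|^2m\,d\mu\leq CD_x(1+A_x).
\end{equation}

Let $\phi$ be the solution with mean zero of $-\Delta\phi=\rho-\bar\rho$ in $\Omega$, $\partial_\nu\phi=0$ on $\partial\Omega$. By elliptic regularity and the boundedness of $\rho$,
\[
\|\phi\|_{H^2}\leq C\|f-\bar f\|,\qquad\|\nabla\phi\|_{L^\infty}\leq C .
\]
The local conservation of electrons gives $\int\nabla\partial_t\phi\cdot\nabla\chi=\int j\cdot\nabla\chi$ for $\chi\in H^1(\Omega)$. Hence $\|\nabla\partial_t\phi\|\leq\|j\|$. So $k\cdot\nabla\phi$ is $H^1$ in $(t,x)$, and may be used in Green's formula. With $\mathcal I=\int_\Omega j\cdot\nabla\phi\,dx$, the result is
\[
\frac{d\mathcal I}{dt}+\int_\Omega(\rho-\bar\rho)\,p\,dx
=\int_\Omega\big(j\cdot\nabla\partial_t\phi+\Sigma:\nabla^2\phi+\mathbf r\cdot\nabla\phi\big)dx
-\int_{\partial\Omega}\int_K(k\cdot\nu)(k\cdot\nabla\phi)f\,dk\,dx .
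\]
On the wall $\nabla\phi$ is tangential, so $f$ can be replaced by $f-\mathcal Pf$ in the last integral. This difference vanishes for $k\cdot\nu<0$, and the integral is at most $C\sqrt D\,\|\phi\|_{H^2}$ in absolute value. With (\ref{r}), the right side is bounded by
\[
C\,\Gamma+C\big(\sqrt\Gamma+\sqrt D\big)\|f-\bar f\|+C\sqrt{AD}.
\]
By (\ref{micro}) and (\ref{GD}), it follows that
\[
\frac{d\mathcal I}{dt}+c\|f-\bar f\|^2\leq C(D+A).
\]
Finally $|\mathcal I|\leq C\|j\|\,\|\rho-\bar\rho\|\leq C\|f-F\|^2\leq CH$, since the electron part of $H$ is at least $2\|f-F\|^2$. Integration in time, (\ref{DH}) and Lemma \ref{A} give (\ref{X}).
\end{proof}

The integrability of $X$ in turn bounds the phonons pointwise.

\begin{proposition}\label{ph}
Let $m_*(\om)$ be the essential supremum of $1+n_0$ over $\Omega$ and the shell of frequency $\om$. For all $t\geq0$ and almost all $(x,q)$,
\begin{equation}\label{mbound}
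m(t,x,q)\leq Ce^{-c\om t}m_*(\om)+C\min\{t,\om^{-1}\}.
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{J}) and (\ref{Cp}), $C_p=a+bm$ with
\[
a=\gamma\int_{I_\om}[f(1-f')]\,d\ep,\qquad b=\gamma\int_{I_\om}[f'-f]\,d\ep .
\]
Both coefficients are bounded by $\gamma W$. The shell mean of $b$ is
\[
\bar b=\gamma\int_{I_\om}\big(\bar f(\ep+\om)-\bar f(\ep)\big)d\ep .
\]
Thus $b-\bar b$ is obtained from $b$ by replacing $f$ with $f-\bar f$. By Lemma \ref{mu}, uniformly in $\om$,
\[
\|b-\bar b\|^2_{L^2(\Omega\times S^2)}\leq C\|f-\bar f\|^2\leq CX .
\]
In $\bar b$, write $\bar f=F_t+(\bar f-F_t)$. Since $dF_t/d\ep\leq-c$ on $I$, the first term contributes at most $-c\om$. For the second term, everything cancels except the integrals over two intervals of length $\om$ at the ends of $I$. By (\ref{Ft}) these contribute at most $C\sqrt{\om X}$. Hence $\bar b\leq-c\om+CX$, with a new $c>0$.

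By (\ref{X}), $\int_0^\infty X\leq C$. So Lemma \ref{ampl} shows that on each shell, the evolution from $s$ to $t$ with right side $bm$ has norm at most $Ce^{-c\om(t-s)}$ in $L^\infty$. Duhamel's formula with the source $a$ gives (\ref{mbound}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)} and {\rm(iii)}]
By (\ref{mbound}), $\om m\leq C$ at all times. Fix a time at which (\ref{Ft}) holds, and set
\[
Z=e^{-\beta_t\om}=\frac{N_t}{1+N_t},\qquad\Lambda=m(z-Z)^2 .
\]
One has $G(F_t,F_t',z)=F_t(1-F_t')(Z-z)$ and $F_t(1-F_t')\geq c$. So by (\ref{mu1}), (\ref{G}) and (\ref{mu2}),
\begin{equation}\label{Lam}
\iint\Lambda\,dx\,dq\leq C\int_\Omega\int\Big(\frac{J^2}m+\frac{(f-F_t)^2+(f'-F_t')^2}\om\Big)d\mu\,dx\leq CX .
\end{equation}

By (\ref{min}), $H(t)$ is at most the entropy relative to $(F_t,N_t)$. The electron part of the latter is at most $C\|f-F_t\|^2\leq CX$. The density of the phonon part is
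\begin{equation}\label{h}
h(n|N_t)=n\log\frac zZ+\log\frac{1+N_t}m,\qquad\frac{1+N_t}m=1+(1+N_t)(Z-z).
\end{equation}
Let $0<\theta\leq1$. For $\om\geq\theta$, the inequality $\log y\leq y-1$ and the identity $n-N_t=m(1+N_t)(z-Z)$ give
\[
h(n|N_t)\leq\frac{(z-Z)(n-N_t)}Z=\frac{1+N_t}Z\,\Lambda\leq\frac{C\Lambda}\theta .
\]
For $\om<\theta$, use $n\log(z/Z)\leq\beta_t\om n\leq C$ together with
\[
|z-Z|\leq2\Lambda+(1+N_t)^{-1}.
\]
This last inequality is clear if $m|z-Z|\geq\frac12$. Otherwise $|1-m/(1+N_t)|=m|z-Z|<\frac12$, so that $|z-Z|<(2m)^{-1}<(1+N_t)^{-1}$. It follows that
\[
h(n|N_t)\leq C+\log\Big(2+\frac{C\Lambda}\om\Big)\leq C+\log\frac\theta\om+\frac{C\Lambda}\theta,\qquad\om<\theta .
\]
Integration and (\ref{Lam}) give $H\leq C(\theta^3+X/\theta)$. If $X\leq1$, optimize over $\theta$. If $X>1$, use that $H$ is bounded. Since also $A\leq\min\{C,X\}$, in both cases
\begin{equation}\label{HX}
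H+A\leq CX^{3/4}.
\end{equation}

Let $Y(t)=\int_t^\infty X$. By (\ref{X}) and (\ref{HX}), $Y'\leq-cY^{4/3}$ almost everywhere, so $Y(t)\leq Ct^{-3}$. As $H$ is non-increasing,
\[
\frac t2H(t)^{4/3}\leq C\int_{t/2}^tX\leq CY(t/2)\leq Ct^{-3}.
\]
Hence $H(t)\leq C(1+t)^{-3}$.

The bound $\int\om N\,dq\leq E$ gives $\beta\geq c$ for the limit equilibrium, and so $\om N\leq C$. The integral formula for $h$ then gives
\[
h(n|N)\geq\frac{(n-N)^2}{2(1+\max\{n,N\})^2}\geq c\,\om^2(n-N)^2 .
\]
Therefore $\|f-F\|^2+\|\om(n-N)\|^2\leq CH$, and (ii) is proved.

Assume finally that $n_0$ is bounded. By (\ref{mbound}), $m\leq C_0(1+t)$ for some $C_0$. Use (\ref{h}) with $N$ in place of $N_t$. Since $n\log z\geq-1$ and $1+N\geq(\beta\om)^{-1}$,
\[
h(n|N)\geq-1-\log\big(C_0\beta\om(1+t)\big).
\]
So $h(n|N)\geq1$ wherever $\om\leq(e^2C_0\beta(1+t))^{-1}$. These $q$ fill a part of $Q$ of volume at least $c(1+t)^{-3}$, which proves (iii).
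\end{proof}

\end{document}
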